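# The exact rate of convergence to equilibrium for Kac's equation with arbitrary initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolera, Gabetta and Regazzini proved that solutions of Kac's equation approach equilibrium in total variation at rate $e^{-t/4}$, provided the initial density has a finite fourth moment and a polynomially decaying Fourier transform. We remove the regularity assumption and prove the bound $Cm_4\sigma^{-4}e^{-t/4}$ for all initial probability measures, with $C$ absolute. We show that the fourth moment is necessary. More generally, we determine the exact order of convergence for every initial measure of finite energy, and prove that the solution is asymptotically equivalent to that of the linearized equation. For cutoff Maxwell molecules in any dimension $d\ge2$, we also prove that the spectral-gap rate holds if and only if the fourth moment is finite.

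## 1. Introduction and results

For a signed measure $h$ put
$$\langle v\rangle=1+|v|,\qquad \|h\|_r=\int\langle v\rangle^r\,d|h|,\qquad \|h\|=\|h\|_0 ,$$
and let $M_r$ be the Banach space with norm $\|\cdot\|_r$. For densities, $\|\cdot\|$ is the $L^1$ norm. Kac's equation is
$$\partial_t\mu_t=Q(\mu_t,\mu_t)-\mu_t, \tag{1}$$
where $Q$ is bilinear and $Q(\delta_v,\delta_w)$ is the law of $v\cos\theta+w\sin\theta$, with $\theta$ uniform on $[0,2\pi)$.

The datum $\mu_0$ is any probability measure with finite, nonzero second moment. Write $m_s=\int|v|^s d\mu_0$ and rescale so that $m_2=1$. Let $\gamma$ be the standard Gaussian law, $g$ its density, and
$$h_t=\mu_t-\gamma .$$
The linearized semigroup is $S_t=e^{tL}$, where $Lh=2Q(h,\gamma)-h$.

### Previous results

McKean [11] conjectured that $\|h_t\|$ decays at the rate $1/4$ given by the spectral gap of $L$. Carlen, Gabetta and Toscani [4] and Carlen, Carvalho and Gabetta [3] obtained the rate $1/4-\varepsilon$ under moment and smoothness assumptions. The best results known to me are the following.

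* Dolera, Gabetta and Regazzini [6] proved $\|h_t\|\le C(\mu_0)e^{-t/4}$ for densities with $m_4<\infty$ and
$$|\hat\mu_0(\xi)|=o(|\xi|^{-p})\quad\text{as }|\xi|\to\infty,\text{ for some }p>0. \tag{F}$$
* Dolera and Regazzini [7] proved a lower bound of the same order when $m_4$ is finite and different from $3$. Still under (F), they obtained faster rates when cumulants vanish. They also showed that, if all moments are finite, $\|h_t\|=O(e^{-t})$ forces the even part of $\mu_0$ to be Gaussian. They asked whether this moment assumption can be dropped.
* Dolera and Regazzini [8] proved the spectral-gap rate for Maxwell molecules in $\mathbb R^3$, again under $m_4<\infty$ and (F). They describe McKean's conjecture as the problem of characterizing the largest class of data for which this rate holds.
* Carlen and Lu [5] proved quantitative strong convergence for cutoff Maxwell molecules with general measure data, without reaching the spectral-gap rate. They showed that convergence can be arbitrarily slow.

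### New results

Let $A=|\cos\theta|$, let $A_1,A_2,\dots$ be independent copies of $A$, and set
$$\alpha_s=\mathbb EA^s,\qquad\lambda(s)=1-2\alpha_s,\qquad \rho_t=e^{-t}\sum_{j\ge0}\frac{(2t)^j}{j!}\,\mathrm{Law}(A_1\cdots A_j). \tag{2}$$
The function $\lambda$ increases strictly to $1$, with $\lambda(2)=0$ and $\lambda(4)=1/4$. Also $\int a^s\rho_t(da)=e^{-\lambda(s)t}$. For even $n\ge4$ define
$$\psi_n(a)=\int\min\{|av|^{n-2},|av|^n\}\,\mu_0(dv),\qquad \Psi_n(t)=\int\psi_n\,d\rho_t. \tag{3}$$
Clearly $\Psi_n(t)\le m_se^{-\lambda(s)t}$ for $n-2\le s\le n$.

**Theorem 1 (universal bounds).** There are absolute constants $c,C>0$ such that, for every probability measure $\mu_0$ with $m_2=1$ and every $t\ge0$,
$$c\,\Psi_4(t)-e^{-t/4}\le\|h_t\|\le\|h_t\|_2\le C\,\Psi_4(t). \tag{4}$$
In particular, $\|h_t\|\le Cm_se^{-\lambda(s)t}$ for $2\le s\le4$, and so
$$\|\mu_t-\gamma\|\le C\,m_4\,e^{-t/4}.$$
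If $m_4<\infty$, then also
$$\|\mu_t-\gamma\|_4\le Ce^{-t/4}\,\|\mu_0-\gamma\|_4. \tag{5}$$

**Theorem 2 (exact rate for every datum).** If the even part of $\mu_0$ is $\gamma$, then $h_t=S_th_0=e^{-t}h_0$. Otherwise, let $n\ge4$ be the least even integer with $m_n\ne(n-1)!!$, where $m_n=\infty$ is allowed. Then:

(a) $\|h_t\|\asymp\|h_t\|_{n-2}\asymp\Psi_n(t)$ for $t\ge0$, with constants depending on $\mu_0$.

(b) $\|h_t-S_th_0\|_{n-2}=o(\|h_t\|)$ as $t\to\infty$.

(c) If $m_n=\infty$, then $e^{\lambda(n)t}\|h_t\|\to\infty$. If $m_n<\infty$, then
$$e^{\lambda(n)t}h_t\longrightarrow\frac{m_n-(n-1)!!}{n!}\,g^{(n)}(v)\,dv\quad\text{in }M_{n-2}.$$

The integer $n$ exists because $\gamma$ is determined by its moments. Theorem 2 and the elementary Lemma 4 below have three consequences.

1. For every datum,
$$\lim_{t\to\infty}e^{t/4}\|h_t\|=\frac{\|g^{(4)}\|_{L^1}}{24}\,|m_4-3|\in[0,\infty].$$
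Thus **the conclusion of [6] holds if and only if $m_4<\infty$**, and the linear dependence on $m_4$ in Theorem 1 is optimal.
2. If $\|h_t\|=O(e^{-\kappa t})$ for every $\kappa<1$, then the even part of $\mu_0$ is Gaussian. This answers the question of [7].
3. Suppose $\mu_0(|v|>x)\asymp x^{-s}$ as $x\to\infty$. For $2<s<4$ we have $\psi_4(a)\asymp a^s$, so $\|h_t\|\asymp e^{-\lambda(s)t}$. For $s=4$ we have $\psi_4(a)\asymp a^4\log(e/a)$, so $\|h_t\|\asymp(1+t)e^{-t/4}$.

For cutoff Maxwell molecules in $\mathbb R^d$, $d\ge2$, equation (1) holds with $Q(\delta_v,\delta_w)$ the law of
$$v'=\frac{v+w}2+\frac{|v-w|}2\,\sigma .$$
Here $\sigma\in S^{d-1}$ has probability density $b(k\cdot\sigma)$, where $k=(v-w)/|v-w|$. As usual, $b$ is taken even without loss of generality. We normalize $\mu_0$ to have mean zero and $m_2=d$, and $\gamma$ is the standard Gaussian law on $\mathbb R^d$. The spectral gap is
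$$\Lambda=\tfrac12\int\big(1-(k\cdot\sigma)^2\big)\,b(k\cdot\sigma)\,d\sigma .$$

**Theorem 3 (Maxwell molecules).** For any such $b$ and $\mu_0$, we have $\|\mu_t-\gamma\|=O(e^{-\Lambda t})$ if and only if $m_4<\infty$. In that case
$$\|\mu_t-\gamma\|_4\le C_{b,d}\,e^{-\Lambda t}\,\|\mu_0-\gamma\|_4\qquad(t\ge0).$$

This solves the characterization problem of [8] for cutoff kernels. The non-cutoff kernels also treated in [8] are not considered here. The constants in Theorem 1 are effective but not optimized, whereas $C_{b,d}$ comes from a compactness argument.

**Methods.** Combining linear decay with a priori convergence is the strategy used for hard potentials by Mouhot [12] and by Lu and Mouhot [13]. The Fourier comparison follows Gabetta, Toscani and Wennberg [9]. Two-sided bounds by truncated moments are modelled on those for the central limit theorem [10]. The main additional ingredients are a smoothing inequality for the collision operator (Lemma 6), a factorization of the quadratic term (Lemma 8), and a semigroup bound at the critical weight $\langle v\rangle^4$ (Proposition 10).

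## 2. Preliminaries common to both models

For Maxwell molecules put $A=((1+k\cdot\sigma)/2)^{1/2}$, and use definitions (2) and (3) with this $A$. In both models $0<A<1$ almost surely, $\alpha_2=1/2$, and the gap is $\Lambda=\lambda(4)$.

Wild's sum gives a global probability solution of (1). Outgoing speeds are at most $|v|+|w|$, so the symmetric bilinear map $Q$ satisfies
$$\|Q(f,h)\|_r\le C_r\big(\|f\|_r\|h\|+\|f\|\,\|h\|_r\big). \tag{6}$$
Thus (1) is a locally Lipschitz ODE in $M_r$. By Gronwall's lemma, solutions starting in $M_r$ stay there. We have
$$h_t=S_th_0+\int_0^tS_{t-s}Q(h_s,h_s)\,ds, \tag{7}$$
$$h_t=e^{-t}h_0+\int_0^te^{-(t-s)}\big(Q(\mu_s,\mu_s)-\gamma\big)\,ds. \tag{8}$$

Call $h$ *neutral* if it annihilates the conserved quantities. These are $1,v^2$ for Kac's equation and $1,v,|v|^2$ for Maxwell molecules. Both $h_t$ and $Q(h_t,h_t)$ are neutral.

Suppose a probability measure $\mu$ has the same absolute moment of order $r$ as $\gamma$, and let $h=\mu-\gamma$. Then $\int|v|^rd|h|=2\int|v|^rdh^-$ and $h^-\le\gamma$. Hölder's inequality gives
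$$\|h\|_r\le C_r\|h\|^{3/4}. \tag{9}$$

**Fourier transforms.** In both models
$$\widehat{Q(f,h)}(\xi)=\mathbb E\,\hat f(\xi^+)\hat h(\xi^-).$$
For Kac's equation, $(\xi^+,\xi^-)=(\xi\cos\theta,\xi\sin\theta)$. For Maxwell molecules this is Bobylev's identity [2], with $\xi^\pm=(\xi\pm|\xi|\sigma)/2$ and $\sigma$ of density $b(\sigma\cdot\xi/|\xi|)$. In each case $\xi^+$ and $\xi^-$ have the same law, $|\xi^+|^2+|\xi^-|^2=|\xi|^2$, and $|\xi^+|$ has the law of $A|\xi|$.

Define $Bp(\xi)=\mathbb Ep(\xi^+)$ and $U_t=e^{t(2B-1)}$. These are positive bounded operators on the bounded measurable functions on any centred ball. They commute with rotations, and
$$\widehat{S_th}=\hat\gamma\,U_t(\hat h/\hat\gamma),\qquad U_tp(\xi)=\int p(a\xi)\,\rho_t(da)\quad\text{for radial }p. \tag{10}$$

If $\partial_tz+z=Q(z,\mu_t+\gamma)+q_t$, then
$$|\hat z_t|\le e^{-t}|\hat z_0|+\int_0^te^{-(t-s)}\big(2B|\hat z_s|+|\hat q_s|\big)\,ds.$$
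Iterating this inequality yields
$$|\hat z_t|\le U_t|\hat z_0|+\int_0^tU_{t-s}|\hat q_s|\,ds. \tag{11}$$
This applies in particular to $z=h$, with $q=0$.

For even $n\ge4$ let
$$\chi_n(x)=(-1)^{n/2}\Big(\cos x-\sum_{j<n/2}\frac{(-1)^jx^{2j}}{(2j)!}\Big).$$
This is the $(n-2)$-fold integral of $1-\cos x$ from $0$, so it is positive for $x\ne0$. Its behaviour at $0$ and at infinity then gives
$$\chi_n(x)\asymp\min\{|x|^{n-2},|x|^n\}. \tag{12}$$

**Lemma 4.** Suppose $m_{n-2}<\infty$.

* We have $\psi_n(a)\ge2^{-n/2}a^n$ on $[0,1]$.
* The function $\Psi_n$ is continuous, nonincreasing and $o(e^{-\lambda(n-2)t})$.
* The function $e^{\lambda(n)t}\Psi_n(t)$ is nondecreasing, is at least $2^{-n/2}$, and tends to $m_n$.

*Proof.* For $a,x\in[0,1]$ we have $x^n\psi_n(a)\le\psi_n(ax)\le x^{n-2}\psi_n(a)$. Moreover,
$$\psi_n(1)\ge2^{1-n/2}\int_{|v|^2\ge1/2}|v|^2d\mu_0\ge2^{-n/2}.$$
The measures $\rho_t$ form a semigroup under multiplicative convolution. Hence
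$$e^{-\lambda(n)s}\Psi_n(t)\le\Psi_n(t+s)\le\Psi_n(t).$$
This proves everything except the two limits.

For each $s$, the probability measure $e^{\lambda(s)t}a^s\rho_t(da)$ on $(0,1]$ has mean $e^{-(\lambda(s+1)-\lambda(s))t}$. Therefore
$$e^{\lambda(s)t}a^s\rho_t(da)\ \text{ concentrates at }0\text{ as }t\to\infty. \tag{13}$$
As $a\downarrow0$, the function $a^{2-n}\psi_n(a)$ tends boundedly to $0$, and $a^{-n}\psi_n(a)$ increases to $m_n$. Apply (13) with $s=n-2$ and with $s=n$. ∎

**Lemma 5.** Assume the following.

(i) $\|S_th\|_4\le Ce^{-\Lambda t}\|h\|_4$ for all neutral $h\in M_4$.

(ii) $\int|v|^4d\mu_t\le C(1+m_4e^{-\Lambda t})$ for all data.

(iii) For each $K$, $\|h_t\|\to0$ uniformly over data with $m_4\le K$.

Then $\|h_t\|_4\le C'e^{-\Lambda t}\|h_0\|_4$, with $C'$ independent of the datum.

*Proof.* By (i), (6), (7) and Gronwall's lemma,
$$\|h_t\|_4\le C\|h_0\|_4\exp\Big(-\Lambda t+C\int_0^t\|h_s\|\,ds\Big).$$
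If $m_4\le K$, then (iii) and $\|h_s\|\le2$ give $\|h_t\|_4\le C_Ke^{-\Lambda t/2}$. The integral is therefore bounded, and the claim follows with a constant depending only on $K$. This covers the case $\|h_0\|_4\le1$.

Otherwise put $t_0=\Lambda^{-1}\log\|h_0\|_4$. For $t\le t_0$, (ii) gives $\|h_t\|_4\le Ce^{-\Lambda t}\|h_0\|_4$. In particular $\|h_{t_0}\|_4\le C$. Now restart the equation at $t_0$ and apply the first part with a fixed $K$. ∎

## 3. Kac's equation

The operator $Q$ vanishes if either argument is odd. Hence the odd part of $h_0$ is simply multiplied by $e^{-t}$, under both the nonlinear and the linearized flow, and the even part evolves separately. This proves the first sentence of Theorem 2.

Taking the even part does not change $\Psi_n$ and does not increase any of our norms. By Lemma 4, $e^{-t}\le C_n\Psi_n(t)$ and $e^{-t}=o(\Psi_n(t))$. **We may therefore assume that $\mu_0$ is even** when proving (4) and Theorem 2.

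### 3.1. Smoothing by the collision angle

Let $W_1$ denote the Wasserstein distance of order one.

**Lemma 6.** For every probability measure $\mu$ with a finite first moment,
$$\|Q(\mu,\mu)-\gamma\|\le4\,W_1(\mu,\gamma)^{1/2}.$$

*Proof.* The measure $Q(\delta_v,\delta_w)$ is the law $\nu_R$ of $R\cos\theta$, where $R=(v^2+w^2)^{1/2}$. For $0<R<R'$, the density $\pi^{-1}(R^2-x^2)^{-1/2}$ of $\nu_R$ exceeds that of $\nu_{R'}$ on $(-R,R)$. Hence
$$\|\nu_R-\nu_{R'}\|=\frac4\pi\arccos\frac R{R'}\le2\Big(1-\frac R{R'}\Big)^{1/2}.$$
It follows that $\|\nu_R-\nu_{R'}\|\le2(|R-R'|/R')^{1/2}$ for all $R\ge0$ and $R'>0$.

Take two independent optimal couplings of $\mu$ and $\gamma$. Let $R$ be the radius of the pair with law $\mu\otimes\mu$, and $R'$ that of the Gaussian pair. Then $\mathbb E|R-R'|\le2W_1(\mu,\gamma)$ and $\mathbb E(1/R')=\sqrt{\pi/2}$. Since $Q(\mu,\mu)-\gamma=\mathbb E(\nu_R-\nu_{R'})$, the Cauchy–Schwarz inequality finishes the proof. ∎

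**Lemma 7.** We have $\|h_t\|\le C\,\Psi_4(t)^{1/24}$, with $C$ absolute.

*Proof.* Write $\Psi=\Psi_4(t)$, so that $\Psi\le1$. Since $\hat h_0(\xi)=\int\chi_4(\xi v)\,dh_0$, (12) and Lemma 4 give
$$|\hat h_0(a\xi)|\le C(\xi^2+\xi^4)\,\psi_4(a)\qquad(0\le a\le1).$$
By (11), $|\hat h_t(\xi)|\le C(\xi^2+\xi^4)\Psi$.

Let $G(x)=h_t((-\infty,x])$. Use Plancherel's theorem, splitting the integral at $|\xi|=\Psi^{-1/4}$ and using $|\hat h_t|\le2$ beyond that point. This gives
$$\int G^2=\frac1{2\pi}\int\frac{|\hat h_t(\xi)|^2}{\xi^2}\,d\xi\le C\Psi^{1/4}.$$
Chebyshev's inequality gives $|G(x)|\le x^{-2}$. With $N=\Psi^{-1/12}$ we obtain
$$W_1(\mu_t,\gamma)=\int|G|\le CN^{1/2}\Psi^{1/8}+2/N\le C\Psi^{1/12}.$$
Insert this bound and Lemma 6 into (8). The claim follows because $\Psi_4(s)\le e^{(t-s)/4}\Psi_4(t)$ for $s\le t$, and $\Psi_4(t)\ge e^{-t/4}/4$. ∎

### 3.2. The linear and quadratic terms

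Fix an even $n\ge4$, and put $r=n-2$ and $\lambda=\lambda(n)$. Until the end of Section 3, constants depend only on $n$ unless stated otherwise.

Let $Z_r\subset M_r$ be the closed subspace of even measures whose moments of order at most $r$ vanish. Let $D_a$ be the push-forward by $v\mapsto av$, put $\gamma_\tau=D_\tau\gamma$, and define
$$T_ah=D_ah*\gamma_{\sqrt{1-a^2}}.$$
By (10), for even $h$,
$$S_th=\int T_ah\,\rho_t(da). \tag{14}$$
The representation of $L$ by these Mehler operators goes back to [11]. Finally, set
$$\omega_h(a)=\int\min\{(a\langle v\rangle)^r,(a\langle v\rangle)^n\}\,d|h|.$$

**Lemma 8.** For $h\in Z_r$ and $0<a\le1$,
$$\|T_ah\|_r\le C\omega_h(a),\qquad \|T_aQ(h,h)\|_r\le C\omega_h(a)^2.$$
If also $h\in M_n$, then $\|T_ah\|_n\le Ca^n\|h\|_n$, and
$$a^{-n}T_ah\longrightarrow\frac{g^{(n)}}{n!}\int v^n\,dh\quad\text{in }M_r\text{ as }a\downarrow0.$$

*Proof.* Our norms are submultiplicative under convolution, and $\omega_h(a)\ge a^n\|h\|_r$. The inequalities are therefore immediate when $a^2\ge1/2$. Assume $a^2<1/2$.

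For $\tau\in[1/2,1]$ let $g_\tau$ be the density of $\gamma_\tau$, and put
$$E_y=\frac{g_\tau(\cdot+y)+g_\tau(\cdot-y)}2-\sum_{j\le r,\ j\text{ even}}\frac{y^j}{j!}\,g_\tau^{(j)}.$$
Since $h\in Z_r$, we have $D_ah*\gamma_\tau=\int E_{av}\,h(dv)$.

Let $q\in\{r,n\}$. For $|y|\le1$, Taylor's formula gives $\|E_y\|_q\le C|y|^n$. For $|y|\ge1$, the triangle inequality gives $\|E_y\|_q\le C|y|^q$. Hence
$$\|D_ah*\gamma_\tau\|_r\le C\omega_h(a),\qquad\|D_ah*\gamma_\tau\|_n\le Ca^n\|h\|_n. \tag{15}$$
Taking $\tau^2=1-a^2$ proves both linear bounds. With this $\tau$, we have $a^{-n}E_{av}\to v^ng^{(n)}/n!$ in $M_r$, and $\|a^{-n}E_{av}\|_r\le C|v|^n$. Dominated convergence proves the limit.

For the quadratic bound, split the Gaussian factor into two halves. With $\tau^2=(1-a^2)/2$,
$$T_aQ(h,h)=\mathbb E\big[(D_{a|\cos\theta|}h*\gamma_\tau)*(D_{a|\sin\theta|}h*\gamma_\tau)\big].$$
Apply (15) to each factor and use the monotonicity of $\omega_h$. ∎

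Since $2r\ge n$, we have
$$a^{-n}\omega_h(a)^2\le\big(a^{-r}\omega_h(a)\big)^2\le\|h\|_r^2,$$
and the middle term tends to $0$ as $a\downarrow0$. By (13) and (14), every $h\in Z_r$ therefore satisfies
$$e^{\lambda t}\|S_tQ(h,h)\|_r\le C\|h\|_r^2,\qquad \lim_{t\to\infty}e^{\lambda t}\|S_tQ(h,h)\|_r=0. \tag{16}$$

### 3.3. Upper bounds

Assume $h_0\in Z_r$. This always holds for $n=4$, and it holds for the $n$ of Theorem 2. Since $Q(Z_r,M_r)\subset Z_r$, we have $h_t\in Z_r$ for all $t$. Put
$$y(t)=\|h_t\|_r,\qquad Y(t)=\max_{s\le t}e^{\lambda s}y(s),\qquad F(t)=e^{\lambda t}\Psi_n(t).$$
By (9) and Lemma 7,
$$y(t)\le C\,\Psi_4(t)^{1/32}. \tag{17}$$
Thus $y\le C$ and $y(t)\to0$. Also $\omega_{h_0}(a)\le C(\psi_n(a)+a^n)\le C\psi_n(a)$, so Lemma 8 gives $\|S_th_0\|_r\le C\Psi_n(t)$.

Suppose $y\le\varepsilon$ on $[T,\infty)$. Then for $t\ge T$,
$$\int_T^te^{\lambda s}y(s)^2\,ds\le\int_{\mathbb R}\min\{\varepsilon^2e^{\lambda s},\,Y(t)^2e^{-\lambda s}\}\,ds=\frac{2\varepsilon}{\lambda}\,Y(t). \tag{18}$$
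This estimate does not require $y$ to be integrable, so it also covers very slow convergence.

Since $F$ is nondecreasing, (7), (16) and (18) give, for all $t\ge0$,
$$Y(t)\le CF(t)+Ce^{\lambda\min(t,T)}+C\varepsilon Y(t).$$
Choose $\varepsilon=\varepsilon(n)$ small enough to absorb the last term. Then
$$Y(t)\le CF(t)+Ce^{\lambda\min(t,T)}. \tag{19}$$
As $F\ge2^{-n/2}$, this proves
$$Y(t)\le C(\mu_0)F(t),\qquad\text{and hence}\qquad\|h_t\|_r\le C(\mu_0)\Psi_n(t). \tag{20}$$

For $n=4$ the constant is absolute. Indeed, by (17) there is an absolute $\delta\in(0,1/4)$ such that we may take for $T$ the first time at which $\Psi_4=\delta$. Then
$$e^{\lambda\min(t,T)}\le F(\min(t,T))/\delta\le F(t)/\delta,$$
and (19) gives the upper bound in (4).

Returning to general $n$, let $\varepsilon>0$ be arbitrary and choose a corresponding $T$. By (16) and dominated convergence, the part of the integral in (7) over $[0,T]$ is $o(e^{-\lambda t})$ in $M_r$. By (18) and (20), the remaining part has norm at most $C(\mu_0)\,\varepsilon\,\Psi_n(t)$. Hence
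$$\|h_t-S_th_0\|_r=o(\Psi_n(t)). \tag{21}$$

### 3.4. Proof of Theorem 2

Suppose $m_n<\infty$. Lemma 8, (13) and (14) give
$$e^{\lambda t}S_th_0\to\frac{m_n-(n-1)!!}{n!}\,g^{(n)}\ne0\quad\text{in }M_r,$$
while $F(t)\to m_n$.

Suppose instead that $m_n=\infty$. By (12),
$$(-1)^{n/2}\hat h_0(a)=\int\chi_n(av)\,dh_0\ge c\psi_n(a)-Ca^n.$$
Since $\widehat{T_ah_0}(1)=e^{-(1-a^2)/2}\hat h_0(a)$, it follows that
$$\|S_th_0\|\ge c\Psi_n(t)-Ce^{-\lambda t}.$$
In this case $F(t)\to\infty$.

In both cases, (21) now gives $\|h_t\|\ge c(\mu_0)\Psi_n(t)$ for large $t$, together with (b) and (c). Backward uniqueness for the ODE (1) shows that $h_t$ never vanishes. By continuity, the lower bound extends to all $t\ge0$ with a smaller constant. Together with (20), this proves (a). ∎

### 3.5. End of the proof of Theorem 1

For the lower bound in (4), note that $\hat\mu_t(\xi)\ge1-\xi^2/2\ge1/2$ on $[-1,1]$. Put $u_t=\log\hat\mu_t$ on this interval. Since $e^x-1\ge x$,
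$$\partial_tu_t(\xi)=\mathbb E\,e^{u_t(\xi^+)+u_t(\xi^-)-u_t(\xi)}-1\ge(2B-1)u_t(\xi).$$
Thus $u_t\ge U_tu_0$. The inequality $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, together with (12), gives
$$u_0(a)\ge-a^2/2+c\psi_4(a)-a^4/4.$$
Integrating against $\rho_t$, we obtain $u_t(1)\ge-\frac12+c\Psi_4(t)-\frac14e^{-t/4}$. The lower bound follows from
$$\|h_t\|\ge e^{u_t(1)}-e^{-1/2}\ge e^{-1/2}\big(u_t(1)+\tfrac12\big).$$

For (5) we check the hypotheses of Lemma 5.

* Hypothesis (i) follows from (14) and Lemma 8 with $n=4$ for the even part. On the odd part, $S_t=e^{-t}$.
* The fourth moment $m(t)$ of $\mu_t$ satisfies $m'=(3-m)/4$, which gives (ii).
* Hypothesis (iii) follows from (4). ∎

## 4. Maxwell molecules

In this section constants may depend on $b$ and $d$. We verify the three hypotheses of Lemma 5, and then prove that the fourth moment is necessary.

Since $|v'-w|=A|v-w|$, we have
$$\big|\,|v'|-A|v|\,\big|\le2|w|. \tag{22}$$

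### 4.1. The linear estimate (i)

Let $Ph=Q(h,\gamma)$. This is a Markov operator, and $S_t=e^{t(2P-1)}$. By (22), for $s\ge1$,
$$\int|u|^s\,P\delta_v(du)=\alpha_s|v|^s+O(\langle v\rangle^{s-1}). \tag{23}$$

**Lemma 9.** For neutral $h\in M_6$ and $N\ge0$, we have $\|P^Nh\|_6\le C\alpha_4^N\|h\|_6$.

*Proof.* Work with complex measures and write $M_6=H\oplus Z$. Here $H$ consists of the measures with Fourier transform $p\hat\gamma$, where $p$ is a polynomial of degree at most $5$. The space $Z$ consists of the measures whose moments of degree at most $5$ vanish. Equivalently, $h\in Z$ when
$$[h]:=\sup_{\xi\ne0}|\hat h(\xi)|/|\xi|^6<\infty.$$
We have $[Ph]\le\alpha_6[h]$, so $Z$ is invariant under $P$.

*The space $H$.* Here $P$ acts by $p\mapsto Bp$, and we recall the classical diagonalization (see [2]). Let $Y_\ell$ be a spherical harmonic of degree $\ell$, and let $j-\ell\ge0$ be even. By the Funk–Hecke formula, the polynomial $|\xi|^jY_\ell(\xi/|\xi|)$ is an eigenfunction of $B$ with eigenvalue
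$$\beta_{j\ell}=\mathbb E[A^jG_\ell(A)].$$
Here $G_\ell$ is the Gegenbauer polynomial for $S^{d-1}$ normalized by $G_\ell(1)=1$, so that $|G_\ell|\le1$ on $[-1,1]$.

For neutral $h$, the components $(j,\ell)=(0,0),(1,1),(2,0)$ are absent. For $j\ge4$ we have $|\beta_{j\ell}|\le\alpha_4$. The remaining eigenvalues are
$$\beta_{31}=\alpha_4,\qquad\beta_{22}=\frac{d\alpha_4-1/2}{d-1},\qquad\beta_{33}=\frac{(d+2)\alpha_6-3\alpha_4}{d-1}.$$
They too have modulus at most $\alpha_4$, because $1/4\le\alpha_4\le1/2$ and $\alpha_4/2\le\alpha_6\le\alpha_4$.

*The space $Z$.* We first show that $v\mapsto P\delta_v$ is continuous into $M_6$. The jump $v'-v$ is obtained from $u=w-v$ by a fixed Markov kernel $J$, and its length has the law of $A|u|$. Hence $J$ is bounded on $M_6$, and the law of the jump, $J(N(-v,I))$, is continuous in $v$.

This law is absolutely continuous with respect to $J\gamma$. The measure $J\gamma$ has a Lebesgue density, because it is rotation invariant and its radial law has a density. Continuity of translations in $L^1(\langle v\rangle^6dv)$ now proves the claim.

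It follows that $h\mapsto P(1_{|v|\le R}\,h)$ is compact on $M_6$. By (23), the norm of $h\mapsto P(1_{|v|>R}\,h)$ tends to $\alpha_6$ as $R\to\infty$. So for $|z|>\alpha_6$, the operator $P-z$ is Fredholm of index zero. Since $H$ is a finite-dimensional invariant complement, the same holds for the restriction of $P-z$ to $Z$.

This restriction is injective, because $[Ph]\le\alpha_6[h]$, and is therefore invertible. The spectral radius of $P$ on $Z$ is thus at most $\alpha_6<\alpha_4$. ∎

The same spectral argument on $M_4$ would give only $(\alpha_4+\varepsilon)^N$. A stopping argument removes this loss.

**Proposition 10.** For neutral $h\in M_4$ and $N\ge0$, we have $\|P^Nh\|_4\le C\alpha_4^N\|h\|_4$. Consequently $\|S_th\|_4\le Ce^{-\Lambda t}\|h\|_4$.

*Proof.* Let $V(v)=2+|v|^4-|v|^{7/2}$. Then $V\ge1$ and $V\asymp\langle v\rangle^4$. By (23),
$$\int V\,dP\delta_v-\alpha_4V(v)=-(\alpha_{7/2}-\alpha_4)|v|^{7/2}+O(\langle v\rangle^3).$$
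Fix $R$ so that this is nonpositive for $|v|>R$.

Let $(X_j)$ be the Markov chain with transition laws $P\delta_x$, started at $v$. Put
$$\tau=\min\big(N,\ \inf\{j\ge0:|X_j|\le R\}\big).$$
The process $\alpha_4^{-j}V(X_j)$, stopped at $\tau$, is a supermartingale. Hence
$$\mathbb E\,\alpha_4^{-\tau}V(X_\tau)\le V(v). \tag{24}$$

Let $\Pi$ be the projection onto $\operatorname{span}\{\gamma,v_i\gamma,|v|^2\gamma\}$ along the neutral measures. Both spaces are invariant under $P$, so $\Pi$ commutes with $P$. Put $\Delta_j(v)=P^j(1-\Pi)\delta_v$. Then $\int\Delta_j\,dP\delta_v=\Delta_{j+1}(v)$, and optional stopping gives
$$\Delta_N(v)=\mathbb E\,\Delta_{N-\tau}(X_\tau).$$

If $|X_\tau|\le R$, Lemma 9 gives $\|\Delta_{N-\tau}(X_\tau)\|_4\le C\alpha_4^{N-\tau}$. Otherwise $\tau=N$, and $\|\Delta_0(X_\tau)\|_4\le CV(X_\tau)$. In both cases the norm is at most $C\alpha_4^{N-\tau}V(X_\tau)$. By (24),
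$$\|\Delta_N(v)\|_4\le C\alpha_4^NV(v).$$
For neutral $h$ we have $P^Nh=\int\Delta_N\,dh$, which proves the first claim. Summing the exponential series proves the second, since $1-2\alpha_4=\Lambda$. ∎

### 4.2. The moment estimate (ii)

Use (22) when $|w|\le|v|$, and the symmetry of $Q$ otherwise. This gives
$$\mathbb E|v'|^4\le\alpha_4(|v|^4+|w|^4)+C(|v|^3|w|+|v||w|^3).$$
The fourth moment $m(t)$ of $\mu_t$ therefore satisfies $m'\le-\Lambda m+Cm^{3/4}$. Thus $m(t)^{1/4}\le m_4^{1/4}e^{-\Lambda t/4}+C$, which gives (ii).

### 4.3. Uniform convergence (iii)

Consider data with $m_4\le K$.

*Weak convergence.* Put $f_t=S_th_0$ and $z_t=h_t-f_t$. Then $z_0=0$ and
$$\partial_tz_t+z_t=Q(z_t,\mu_t+\gamma)+Q(f_t,h_t).$$
Any neutral $h$ satisfies $|\hat h(\xi)|\le|\xi|^2\|h\|_2$. By Proposition 10, $\|f_t\|_4\le C_Ke^{-\Lambda t}$. Hence the Fourier transform of $Q(f_t,h_t)$ is bounded by $C_Ke^{-\Lambda t}|\xi|^4$, and (11) gives
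$$|\hat h_t(\xi)|\le C_Ke^{-\Lambda t}(1+t|\xi|^4). \tag{25}$$

*Smoothing by two collisions.* The idea of iterating the gain operator is taken from Abrahamsson [1] and from [13]. We claim that
$$\mathcal K(x)=Q\big(Q(\delta_v,\delta_w),\delta_u\big),\qquad x=(v,w,u),$$
is continuous in total variation at every $x$ with $v\ne w$.

Put $k'=(v'-u)/|v'-u|$. Then $\mathcal K(x)$ is the image of the density
$$p_x(\sigma,\sigma')=b(k\cdot\sigma)\,b(k'\cdot\sigma')$$
on $S^{d-1}\times S^{d-1}$ under the map
$$\Phi_x(\sigma,\sigma')=\frac{v'+u}2+\frac{|v'-u|}2\,\sigma'.$$
We have $v'\ne u$ except for at most one $\sigma$. Rotations act continuously on $L^1(S^{d-1})$, so dominated convergence shows that $x\mapsto p_x$ is continuous in $L^1$. It therefore suffices to prove that the image under $\Phi_{\tilde x}$ of a fixed integrable function is continuous at $\tilde x=x$.

Where $v'\ne u$, variations of $\sigma'$ span the hyperplane $(\sigma')^\perp$. A tangent variation $\eta\perp\sigma$ has image whose $\sigma'$-component is $\frac14|v-w|\,\eta\cdot(\sigma'+k')$. So $\Phi_x$ is a submersion unless $\sigma'+k'\in\mathbb R\sigma$. For each $\sigma$ this excludes at most two values of $\sigma'$. Thus $\Phi_x$ is a submersion on an open set of full measure.

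Approximate the fixed function in $L^1$ by a finite sum of smooth functions, each supported in a small ball in this open set. On each ball, the inverse function theorem gives coordinates, depending smoothly on $\tilde x$ near $x$, whose first $d$ components are $\Phi_{\tilde x}$. The change-of-variables formula shows that the image of each summand is continuous in $L^1(\mathbb R^d)$. Taking images contracts total variation, so the claim follows.

*Strong convergence.* Suppose $\nu_j$ and $\nu_j'$ converge weakly to $\gamma$. The claim, Skorokhod's representation and dominated convergence give
$$\|Q(Q(\nu_j,\nu_j),\nu_j')-\gamma\|\to0.$$
Let $\varepsilon(T)$ be the supremum of $\|Q(Q(\mu_r,\mu_r),\mu_s)-\gamma\|$ over $r,s\ge T$ and all data with $m_4\le K$. By (25) and Lévy's continuity theorem, $\varepsilon(T)\to0$ as $T\to\infty$.

Inserting (8) into the first argument of $Q(\mu_s,\mu_s)$ gives
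$$\|Q(\mu_s,\mu_s)-\gamma\|\le2e^{-s}+\int_0^se^{-(s-r)}\varepsilon(r)\,dr\longrightarrow0.$$
A second use of (8) proves (iii). Lemma 5 now gives the estimate in Theorem 3.

### 4.4. Necessity of the fourth moment

Suppose $\|h_t\|=O(e^{-\Lambda t})$. By (9),
$$|\widehat{Q(h_s,h_s)}(\xi)|\le|\xi|^4\|h_s\|_2^2\le C(\mu_0)\,|\xi|^4e^{-3\Lambda s/2}.$$
Since $U_t|\xi|^4=e^{-\Lambda t}|\xi|^4$, (10) shows that the integral term in (7) has Fourier transform $O(e^{-\Lambda t})$, uniformly on $|\xi|=1$. Hence
$$U_t(\hat h_0/\hat\gamma)=O(e^{-\Lambda t})\quad\text{uniformly on }|\xi|=1. \tag{26}$$

Let $\zeta$ be uniform on $S^{d-1}$. By neutrality and (12), for $0\le a\le1$,
$$\mathbb E\,\hat h_0(a\zeta)=\int\mathbb E\,\chi_4(a\zeta\cdot v)\,h_0(dv)\ge c\psi_4(a)-Ca^4.$$
Average (26) over the unit sphere. Since $U_t$ commutes with rotations, (10) gives $\Psi_4(t)=O(e^{-\Lambda t})$. By Lemma 4,
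$$m_4=\lim_{t\to\infty}e^{\Lambda t}\Psi_4(t)<\infty .$$
This completes the proof of Theorem 3. ∎
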